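# A short proof of a sharp bound on cop-width by strong colouring numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hickingbotham proved that $\operatorname{copwidth}_r(G)\le \operatorname{scol}_{4r}(G)$ for every graph $G$ and every $r\ge1$. We give a short proof from the definitions, using a different strategy with a single invariant. It yields the stronger bound $\operatorname{copwidth}_r(G)\le \operatorname{scol}_{3r-2}(G)$. A separate example shows that the radius $3r-2$ is optimal.

## 1. Introduction

Graphs are finite, simple and nonempty. The length of a path or walk is its number of edges, and may be zero.

**Strong colouring numbers** (Kierstead and Yang [5]). Fix a linear order on $V(G)$. A vertex $u\le v$ is *strongly $s$-reachable* from $v$ if some $v$–$u$ path of length at most $s$ has all its inner vertices greater than $v$. In particular, $v$ is strongly $s$-reachable from itself. The number $\operatorname{scol}_s(G)$ is the least $k$ such that, in some order, at most $k$ vertices are strongly $s$-reachable from each vertex. It is nondecreasing in $s$.

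**Cop-width** (Toruńczyk [7], after Seymour and Thomas [6]). In the game with $k$ cops and radius $r$, a position is a pair $(C,x)$. Here $C$ is the set of vertices occupied by cops and $x\notin C$ is the robber's vertex. Initially $C=\emptyset$ and the robber chooses $x$. In each round:

1. The cops announce a set $C'$ of at most $k$ vertices. Those on $C\cap C'$ stay on the ground.
2. The robber runs from $x$ to a vertex $x'$ along a path of length at most $r$ that avoids $C\cap C'$.
3. If $x'\in C'$, he is caught. Otherwise the new position is $(C',x')$.

The least $k$ for which the cops can force a capture is $\operatorname{copwidth}_r(G)$.

### Previous results

Toruńczyk [7] showed that $\operatorname{copwidth}_1(G)$ equals the degeneracy of $G$ plus one, which is $\operatorname{scol}_1(G)$. He also proved $\operatorname{copwidth}_r(G)\le\operatorname{wcol}_{2r}(G)+1$, where $\operatorname{wcol}$ is the weak colouring number. Strong colouring numbers can be far smaller than weak ones, and the main theorem of Hickingbotham [4] is

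$$\operatorname{copwidth}_r(G)\le \operatorname{scol}_{4r}(G). \tag{1}$$

His proof sweeps through the order $v_0,v_1,\dots$ one vertex per round. In round $i$, the cops occupy the separator formed by the vertices at which paths of length at most $2r$ from the robber first enter $\{v_0,\dots,v_i\}$. A counting claim bounds the size of these separators by $\operatorname{scol}_{4r}(G)$. An induction with five invariants then shows that the strategy wins.

Drabik, Dumas, Mählmann, Przybyszewski and Toruńczyk [2] recently made the size of such separators a parameter, the *separation-width* $\operatorname{sw}_s(G)$. They observe that it yields a monotone winning strategy for the cops, and they prove $\operatorname{sw}_s(G)+1\le\operatorname{scol}_{2s-1}(G)$. Applied with $s=2r$ to the strategy above, this inequality replaces $4r$ by $4r-1$ in (1). This route has the same two stages: a strategy on separators, and a comparison of separators with strongly reachable sets. I know of no smaller radius in the literature.

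### What is new

**Theorem 1.** *For every graph $G$ and every integer $r\ge 1$,*
$$\operatorname{copwidth}_r(G)\le \operatorname{scol}_{3r-2}(G).$$

Since $\operatorname{scol}_{3r-2}(G)\le\operatorname{scol}_{4r}(G)$, this contains (1).

In our strategy the cops always move to the strongly reachable set of one vertex, so their number is bounded by definition. This removes the sweep, the separators and the counting claim. The one thing left to check is that the chosen vertex moves up the order.

The second result is not needed for Theorem 1. It shows that the short proof gives the best possible radius.

**Proposition 2.** *For every $r\ge2$ there is a graph $G$ with $\operatorname{copwidth}_r(G)>\operatorname{scol}_{3r-3}(G)$.*

## 2. Proof of Theorem 1

Fix an order attaining $\operatorname{scol}_{3r-2}(G)$, and let $S(v)$ be the set of vertices strongly $(3r-2)$-reachable from $v$. The cops use the following rule.

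> In position $(C,x)$, let the *target* $v$ be the least vertex at distance less than $r$ from $x$ in $G-C$. Announce $S(v)$.

Consider a round in which **every vertex of $C$ is smaller than the target $v$**. The first round is one, since there $C=\emptyset$. Suppose that the robber survives by running along a path $P$ from $x$ to $x'$, and let $v'$ be the next target. It suffices to show that $v'>v$. Indeed, $v=\max S(v)$, so the condition in bold then holds in the next round too. The targets therefore increase for as long as the robber survives, and $G$ is finite.

Let $A$ be a shortest $v$–$x$ path in $G-C$, and let $B$ be a shortest $x'$–$v'$ path in $G-S(v)$. The walk
$$v\xrightarrow{\ A\ }x\xrightarrow{\ P\ }x'\xrightarrow{\ B\ }v'$$
has length at most $(r-1)+r+(r-1)=3r-2$. We have $v'\neq v$, because $v'\notin S(v)$. So suppose that $v'<v$, and let $u$ be the first vertex of the walk that is smaller than $v$. The walk up to $u$ contains a $v$–$u$ path whose inner vertices are greater than $v$, so $u\in S(v)$.

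Hence $u$ is not on $B$. By the minimality of $v$, it is not on $A$ either, so it is an inner vertex of $P$. As $P$ avoids $C\cap S(v)$, we have $u\notin C$. The vertices of $P$ before $u$ are at least $v$, so they also lie outside $C$. Thus $u$ is at distance less than $r$ from $x$ in $G-C$, contradicting the minimality of $v$. $\qquad\blacksquare$

**Origin of the ideas.** For $r=1$ the target is the robber's own vertex, and the rule is Toruńczyk's strategy for degeneracy [7]. Taking the least vertex of a set of small radius and joining paths through the centre is a standard device. It appears in Hickingbotham's counting claim [4] and in work on shallow brambles [1]. Here it is used to choose the cops' move, with the current cops determining the ball in which the minimum is taken.

**A consequence.** For $t\ge4$ and $s\ge 1$, every $K_t$-minor-free graph $G$ satisfies $\operatorname{scol}_s(G)\le\binom{t-1}{2}(2s+1)$ [3]. For these graphs, Theorem 1 gives $\operatorname{copwidth}_r(G)\le\binom{t-1}{2}(6r-3)$, in place of the bound $\binom{t-1}{2}(8r+1)$ in [4].

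## 3. Proof of Proposition 2

Let $r\ge2$, and start with a triangle $K$. For each $c\in K$, add a new path $P_c=p_0p_1\dots p_{3r-2}$. Join both ends of $P_c$ to all of $K$, and join $p_{r-1}$ and $p_{2r-1}$ to $c$. Call the resulting graph $G$.

The disjoint subpaths $p_0\dots p_{r-1}$ and $p_{2r-1}\dots p_{3r-2}$ are the *arms* of $P_c$. Their *gates* are $p_{r-1}$ and $p_{2r-1}$, respectively. Each arm has length $r-1$, and the two gates are at distance $r$ along $P_c$.

**We have $\operatorname{scol}_{3r-3}(G)\le4$.** Order $K$ first, then the six ends of the paths, then all other vertices.

- A vertex of $K$ strongly reaches only vertices of $K$.
- An end of $P_c$ strongly reaches only itself and $K$. This is because $P_c$ is a component of $G-K$, and its other end is $3r-2$ steps away along it.
- An inner vertex of $P_c$ can strongly reach only itself, $c$, and the nearest smaller vertex in each direction along $P_c$.

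**Four cops do not suffice.** Call a position $(C,x)$ *safe* if $x\in K\setminus C$, or if $x$ is the gate of an arm disjoint from $C$. The robber starts in $K$. Suppose that the position is safe and the cops announce $C'$ with $|C'|\le4$. We show that he can reach another safe position.

If some vertex of $K$ is outside $C'$, he runs to it. This takes at most one step from $K$, or $r$ steps from a gate through its arm.

Otherwise $K\subseteq C'$, so $|C'\setminus K|\le1$. Choose $c\in K$ with $x=c$ or $x\in P_c$. At least one arm of $P_c$ is disjoint from $C'$.

- If $x=c$, he steps to the gate of such an arm.
- If $x$ is already the gate of such an arm, he stays.
- In the remaining case, the unique vertex of $C'\setminus K$ lies in his own arm, and so is not in $C$. Then $P_c$ avoids $C\cap C'$. He runs $r$ steps to the other gate, whose arm is disjoint from $C'$.

So the robber is never caught, and $\operatorname{copwidth}_r(G)>4\ge\operatorname{scol}_{3r-3}(G)$. $\qquad\blacksquare$
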